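\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\F{\mathcal{F}}
\def\f{\widehat{f}}
\def\rr{\mathfrak{r}}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{Sign Fourier uncertainty and its dual certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which weights the sign uncertainty principle is true, and what kind of identity can prove it. We show that it holds for every even or odd real polynomial weight. For homogeneous polynomials of a given degree, the optimal radius has exact order $\sqrt d$, uniformly in the coefficients. For smooth positive homogeneous weights we give necessary and sufficient conditions at every degree except $-d/2$. Below this degree the $+1$ principle is equivalent to positive definiteness of the weight, which ties it to intersection bodies. Finally, we prove that the original problem of Bourgain, Clozel and Kahane on the line admits no Poisson-type summation formula, and that each of its extremizers has uncountably many roots. This case is the only exception: for any other sign and dimension, summation formulas come arbitrarily close to the sharp constant.
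\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background} We normalize the Fourier transform by
$$\F[f](\xi)=\f(\xi)=\int_{\R^d}f(x)\,e^{-2\pi i x\cdot\xi}\d x.$$
Bourgain, Clozel and Kahane \cite{BCK} discovered an uncertainty principle that involves only signs: a non-zero function and its transform cannot both have non-positive integral and be non-negative outside a very small ball. Cohn and Gon\c{c}alves \cite{CG} found a companion for the eigenvalue $-1$, closely tied to the sphere packing bound of Cohn and Elkies \cite{CE}. Carneiro and Quesada-Herrera \cite{CQ} then placed both in a weighted framework, which we adopt.

Let $P\in L^1_{\rm loc}(\R^d)$ be real-valued, with $P(-x)=(-1)^{\rr}P(x)$ for some $\rr\in\{0,1\}$, and let $s\in\{+1,-1\}$. Write $r(g)$ for the infimum of the $r>0$ such that $g\ge0$ on $\{|x|\ge r\}$. Define
\begin{equation*}
\mathcal A_s(P;d)=\left\{\begin{array}{l}
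f\in L^1(\R^d)\setminus\{0\}\text{ continuous and real-valued, with }\f=si^{\rr}f;\\
Pf\in L^1(\R^d),\quad \int_{\R^d}Pf\le0,\quad r(Pf)<\infty
\end{array}\right\}
\end{equation*}
and
$$\A_s(P;d)=\inf_{f\in\mathcal A_s(P;d)}r(Pf).$$
These objects carry a star in \cite{CQ}. For the homogeneous weights considered below, it is shown there that the formulation with pairs $(f,\f\,)$ gives the same constant. We say that \emph{the principle holds} when $0<\A_s(P;d)<\infty$. The classical constants are $\A_s(d):=\A_s(1;d)$.

\begin{theoremA} Let $s\in\{+1,-1\}$.
\begin{itemize}
\item[(i)] {\rm(\cite{BCK,CG})} There are universal constants $c,C>0$ with $c\sqrt d\le\A_s(d)\le C\sqrt d$.
\item[(ii)] {\rm(OpenAI \cite{OA1})} $\A_s(d)/\sqrt d\to1/\pi$ as $d\to\infty$.
\item[(iii)] {\rm(\cite{CE,CG,CKMRV,Vi})} $\A_{-1}(1)=1$, $\ \A_{-1}(8)=\A_{+1}(12)=\sqrt2$ and $\A_{-1}(24)=2$.
\end{itemize}
\end{theoremA}

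A sharp planar certificate has recently been constructed in \cite{OA2}. See \cite{Ed,Lee} for further bounds on $\A_s(d)$, and \cite{CIR,Is} for weighted problems with bandlimited functions and trigonometric polynomials. For general weights in the present setting, the main results we are aware of are the following.

\begin{theoremB}[Carneiro and Quesada-Herrera \cite{CQ}]
Let $P$ be homogeneous of degree $\gamma>-d$.
\begin{itemize}
\item[(i)] If $P$ is a homogeneous harmonic polynomial times a non-negative function, then $\A_s(P;d)<\infty$.
\item[(ii)] If $\{|P|\le\epsilon\}$ has finite measure for some $\epsilon>0$, then $\A_s(P;d)>0$.
\item[(iii)] If $P\ge0$ and $\gamma\le-d/2$, then $\A_{-1}(P;d)=0$.
\item[(iv)] If $P$ is a harmonic polynomial of degree $m$ and $s'=s(-1)^{(m+\rr)/2}$, then $\A_s(P;d)\le\A_{s'}(d+2m)$. Equality holds for $P=x_1\cdots x_m$.
\end{itemize}
\end{theoremB}

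They also treat $P=|x|^\gamma$ outside a window around $\gamma=-d/2$, and they raise the problem of finding necessary and sufficient conditions on $P$. We address this problem for two natural families of weights. We then turn to the identities that can prove a lower bound in the classical case.

\subsection{Polynomial weights} The hypothesis of Theorem B (ii) fails for every homogeneous polynomial of degree $m$ that changes sign, once $d\ge\max\{m,2\}$. It also fails for weights as simple as $x_1^2$ when $d\ge2$. Our first result shows that no hypothesis is needed.

\begin{theorem}[Polynomial weights]\label{T1}
Let $P$ be a non-zero real polynomial of degree $m$ on $\R^d$, even or odd, and let $s\in\{+1,-1\}$.
\begin{itemize}
\item[(i)] We have $0<\A_s(P;d)<\infty$.
\item[(ii)] If $P$ is homogeneous, then
$$c_m\sqrt d\le\A_s(P;d)\le C_m\sqrt d,$$
where $c_m,C_m>0$ depend only on $m$.
\item[(iii)] If $P$ is homogeneous and harmonic, then $\A_s(P;d)=\A_{s'}(d+2m)$, where $s'=s(-1)^{(m+\rr)/2}$.
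\end{itemize}
\end{theorem}

\noindent{\sc Remark:} Part (ii) extends Theorem A (i) to all homogeneous polynomials and all four eigenvalues, however singular the variety $\{P=0\}$ may be. Part (iii) is much easier. It gives a sharp constant, for one of the two signs, whenever $d+2m\in\{8,12,24\}$.

\subsection{Positive weights} For singular weights the principle can fail, and the answer depends on the shape of $P$. A tempered distribution is \emph{positive definite} if its Fourier transform is a non-negative measure.

\begin{theorem}[Positive homogeneous weights]\label{T2}
Let $P$ be even, homogeneous of degree $\gamma>-d$, and positive and continuous on $\R^d\setminus\{0\}$. In {\rm(i)} and {\rm(iii)} assume also that $P$ is smooth there.
\begin{itemize}
\item[(i)] If $\gamma>-d/2$, the principle holds for both signs.
\item[(ii)] If $\gamma<-d/2$, it holds if and only if $s=+1$ and $P$ is positive definite.
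\item[(iii)] If $\gamma=-d/2$, it fails for $s=-1$. For $s=+1$ it holds if $P+\widehat P>0$ on the unit sphere, and it fails if $P+\widehat P$ takes a negative value.
\end{itemize}
\end{theorem}

The case $\gamma\ge0$, and the failures for $s=-1$, are contained in Theorem B. For $P=|x|^\gamma$ the transform $\widehat P$ is positive when $\gamma<0$, so Theorem \ref{T2} decides every exponent.

By a theorem of Koldobsky \cite{K}, a symmetric star body $K$ is a $k$-intersection body exactly when $\|x\|_K^{-k}$ is positive definite. For $d/2<k<d$, part (ii) therefore characterizes these bodies by sign uncertainty. The Fourier analysis behind the Busemann--Petty problem then produces a threshold in the dimension.

\begin{corollary}[Norms]\label{C3}
The $+1$ principle holds for $P=\|x\|^\gamma$, for all smooth norms on $\R^d$ and all $\gamma>-d$, if and only if $d\le6$. For the $\ell_4$ norm and $d\ge7$, it holds when $\gamma\le3-d$, fails when $3-d<\gamma<-d/2$, and holds again when $\gamma>-d/2$.
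\end{corollary}

\subsection{Summation formulas} We return to $P=1$. Each lower bound in Theorem A (iii) comes from an identity of the following kind.

\begin{definition*}
A \emph{dual measure of radius $r>0$} is a radial, non-negative, tempered measure $\nu$, supported in $\{|x|\ge r\}$, such that
\begin{equation}\label{dual}
\int_{\R^d}(\varphi+s\widehat\varphi\,)\d\nu=\widehat\varphi(0)+s\varphi(0)
\end{equation}
for all Schwartz functions $\varphi$. It is a \emph{summation formula} if it is carried by spheres of radii $\rho_0<\rho_1<\cdots$ tending to infinity, with $\rho_0=r$.
\end{definition*}

A dual measure proves that $\A_s(d)\ge r$ (Lemma \ref{Lweak}). Cohn and Gon\c{c}alves \cite{CG} conjectured that summation formulas also account for sharp constants that are still unknown. Their numerical method, however, behaves anomalously for $s=+1$ in the lowest dimensions. On the line, extremizers exist and have infinitely many roots \cite{GOS}, and the experiments of \cite{GOR} suggest that they vanish on whole intervals. We show that this case, the one originally posed in \cite{BCK}, is of a different nature from all the solved ones.

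\begin{theorem}[The line]\label{T4}
Let $(s,d)=(+1,1)$.
\begin{itemize}
\item[(i)] Every dual measure has infinite mass, but its atoms have total mass at most $1$. In particular, there is no summation formula, of any radius.
\item[(ii)] There is a constant $L$ such that every extremizer for $\A_{+1}(1)$ has uncountably many roots in every interval of length $L$. No extremizer is real-analytic, and none satisfies $\int|f(x)|e^{\delta|x|}\d x<\infty$ for some $\delta>0$.
\end{itemize}
\end{theorem}

\begin{theorem}[All other cases]\label{T5}
If $(s,d)\ne(+1,1)$, then $\A_s(d)$ is the supremum of the radii of summation formulas. If $d\ge2$, every $r\in(0,\A_s(d))$ is the radius of one.
\end{theorem}

\noindent{\sc Remark:} Several questions remain open here. Theorem \ref{T2} leaves out the case $s=+1$, $\gamma=-d/2$ with $\min_{|x|=1}(P+\widehat P)=0$. We do not prove that the supremum in Theorem \ref{T5} is attained. Nor do we prove that the extremizers in Theorem \ref{T4} vanish on intervals, or find the value of $\A_{+1}(1)$.

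\subsection{Notation} We write $B_r(a)$ for the open ball, $B_r=B_r(0)$, and ${\bf 1}_E$ and $|E|$ for the indicator and the measure of a set $E$. We put $\langle x\rangle=1+|x|$, $D=(2\pi i)^{-1}\nabla$ and $\lambda=si^{\rr}$. An integrable eigenfunction of $\F$ is bounded, and it vanishes identically if it has compact support. We use both facts freely.

\section{Polynomial weights: proof of Theorem \ref{T1}}

The lower bounds in \cite{CQ} rest on norm inequalities of the form $\|f\|_q\le C\|Pf\|_1$. We work on the dual side instead, and construct a weight that is equivalent to $P$ on eigenfunctions but vanishes near the origin.

\begin{lemma}[Certificates]\label{Lcert}
Assume that $P\ne0$ a.e. Let $W$ be a real function such that $W=0$ on $B_r$, $PW\ge0$ a.e., and $W\ne0$ a.e. outside some ball. If $\int Wf\le\int Pf$ for every $f\in\mathcal A_s(P;d)$ with $r(Pf)<r$, then $\A_s(P;d)\ge r$.
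\end{lemma}

\begin{proof}
For such an $f$ we would have $Wf\ge0$ a.e. and $\int Wf\le0$. Then $Wf=0$ a.e., so $f$ would have compact support.
\end{proof}

The case $m=0$ is Theorem A, so let $m\ge1$. In this section $C\ge1$ denotes constants that depend only on $m$. Note that fixed powers of $d$, the quantity $e^{C\sqrt d}$ and the volume $|B_{5\sqrt d}|$ are all bounded by $C^d$.

\subsection{Upper bounds} Fix an even Schwartz function $k_1\ge0$ on $\R$ with $\int k_1=1$ and $\widehat{k_1}$ supported in $[-1,1]$. Let $k$ be the average of $\prod_jk_1(x_j)$ over the orthogonal group. For a non-zero real polynomial $q$ in $|x|^2$, put
$$f_q=Pqk+\overline\lambda\,\F[Pqk].$$
This is a real Schwartz function with $\widehat{f_q}=\lambda f_q$. For $|x|>\sqrt d$ it equals the real-analytic function $Pqk$. Hence $f_q\ne0$ and $r(Pf_q)\le\max\{\sqrt d,r(q)\}$. Moreover,
$$I(q):=\int Pf_q=\int P^2qk+\overline\lambda\,\big[P(D)(Pqk)\big](0)$$
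is linear in $q$. Either $I(1)\le0$, or $I(|x|^2-a^2)<0$ for large $a$. In both cases $\A_s(P;d)<\infty$.

If $P$ is homogeneous, let $\mu_j=\int|x|^{2j}k$ and take $q=|x|^2(|x|^2-a^2)$ with $a^2=\mu_{m+2}/\mu_{m+1}$. Then $Pqk$ vanishes to order $m+2$ at the origin, and $\int P^2qk=0$ by polar coordinates. So $I(q)=0$. Jensen's inequality gives
$$\mu_{m+2}\le d^{m+2}\int_\R u^{2m+4}k_1(u)\d u,\qquad \mu_{m+1}\ge\Big(d\int_\R u^2k_1(u)\d u\Big)^{m+1}.$$
Thus $a^2\le Cd$, which is the upper bound in (ii).

\subsection{Lower bounds: the set-up} Rotating $P$ and multiplying it by a non-zero constant do not change $\A_s(P;d)$. We may therefore assume that its top-degree part $P_m$ satisfies $P_m(e_1)=\max_{|x|=1}|P_m(x)|=1$. Each monomial involves at most $m$ variables, so restriction to coordinate subspaces shows that the coefficients of $P_m$ are bounded by $C$. For $0<t\le1$ let
$$R(\xi)=t^mP(\xi/t).$$
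This polynomial is monic of degree $m$ in $\xi_1$. Its coefficients are bounded by $C$ for all $t$ if $P$ is homogeneous, and for all $t\le t_0(P)$ in general. We only consider such $t$.

Let $\psi$ be a Schwartz function, or a continuous function with compact support, such that
\begin{equation}\label{div}
R(-t^2D)\widehat\psi=R\,\Theta\qquad\text{with $\Theta$ bounded}.
\end{equation}
Define $\psi^\sharp(y)=\overline\lambda\,t^d\,\Theta(t^2y)$. The Fourier transform of $P(x)\psi(x/t)$ is
$$t^{d-m}\big[R(-t^2D)\widehat\psi\,\big](t\xi)=t^dP(\xi)\,\Theta(t\xi).$$
Since $f=\overline\lambda\f$, the multiplication formula gives
\begin{equation}\label{transfer}
\int_{\R^d}P(x)f(x)\,\big(\psi-\psi^\sharp\big)(x/t)\d x=0\qquad\text{for all }f\in\mathcal A_s(P;d).
\end{equation}
Our aim is to choose $\psi$ so that $\psi-\psi^\sharp$ equals $1$ exactly on $B_{\sqrt d}$ and has real part at most $1$ elsewhere.

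Put $M=m(m+1)$. We work in the Banach algebra $\mathcal W\subset C^M(\R^d)$ with norm
$$\|g\|=\int_{\R^d}\langle\xi\rangle^M|\widehat g(\xi)|\d\xi.$$
Fix $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and $\int\beta=1$. Let $\beta_d(y)=\prod_j\beta(y_j)$ and
$$\chi={\bf 1}_{B_{2\sqrt d}}*\beta_d,\qquad\phi={\bf 1}_{B_{4\sqrt d}}*\beta_d.$$
Both functions take values in $[0,1]$. We have $\chi=1$ on $B_{\sqrt d}$ and $\chi=0$ off $B_{3\sqrt d}$, while $\phi=1$ on $B_{3\sqrt d}$ and $\phi=0$ off $B_{5\sqrt d}$. For $|\alpha|\le m$ and $|a|\le4\pi m$,
\begin{equation}\label{cut}
\langle\xi\rangle^M|\partial^\alpha\widehat\chi(\xi)|\le C^d\prod_{j=1}^d\langle\xi_j\rangle^{-2},\qquad\|e^{ay_1}\phi\|\le C^d,\qquad\|\partial^\alpha\phi\|_\infty\le C.
\end{equation}
Indeed, the transforms of the indicators, and their derivatives of order at most $m$, are bounded by $C^d$. The transform of $\beta_d$ is a product of one-dimensional Schwartz functions, and $\langle\xi\rangle\le\prod_j\langle\xi_j\rangle$. For the second bound, distribute the exponential over the two factors of the convolution.

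\subsection{An approximate solution} Let $0<\sigma<1$ and $\epsilon=\sigma^{md}$. Fix $b\in C_c^\infty(-2,2)$ with $0\le b\le1$ and $b=1$ on $[-1,1]$. Define a Schwartz function $\psi_0$ by
$$\widehat{\psi_0}(\xi)=\widehat\chi(\xi)\,\big(1-\phi(\xi/\sigma)\big)\,\big(1-b(R(\xi)/\epsilon)\big).$$
Write $\xi=(\xi_1,\xi')$. If $|R(\xi)|\le2\epsilon$, then $\xi_1$ lies within $(2\epsilon)^{1/m}$ of one of the $m$ roots of $R(\cdot,\xi')$. By \eqref{cut},
\begin{equation}\label{approx}
\|\chi-\psi_0\|\le C^d\big(|B_{5\sigma\sqrt d}|+\epsilon^{1/m}\big)\le(C\sigma)^d.
\end{equation}
The function $\widehat{\psi_0}$ vanishes on the open sets $\{|R|<\epsilon\}$ and $B_{3\sigma\sqrt d}$. The derivatives of $b(R/\epsilon)$ of order at most $m$ are bounded by $C^d\epsilon^{-m}\langle\xi\rangle^{m^2}$, and this growth is absorbed by \eqref{cut}. Hence \eqref{div} holds for $\psi_0$, with $|\Theta|\le C^d\epsilon^{-m-1}\sigma^{-m}$ and $\Theta=0$ on $B_{3\sigma\sqrt d}$. Therefore
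\begin{equation}\label{sharp0}
\|\psi_0^\sharp\|_\infty\le\big(Ct\,\sigma^{-M-m}\big)^d,\qquad\text{and}\qquad\psi_0^\sharp=0\ \text{ on }B_{3\sqrt d}\ \text{ if }t^2\le\sigma.
\end{equation}

\subsection{An exact local correction} The error \eqref{approx} must be removed exactly near the origin, since nothing is known about the sign of $Pf$ there. We use two observations. Any function of the form $R(D)^{m+1}v$, with $v\in C_c^M$, satisfies \eqref{div}. Also, constant coefficient operators are locally solvable, which we quantify with the classical H\"ormander staircase (see \cite{Tr}).

\begin{lemma}\label{Lcorr}
There is a linear map $K$ from $\mathcal W$ to the continuous compactly supported functions satisfying \eqref{div}, such that
$$Kg=g\ \text{ on }B_{3\sqrt d},\qquad\|Kg\|_\infty\le C^d\|g\|,\qquad\|(Kg)^\sharp\|\le(Ct)^d\|g\|.$$
\end{lemma}

\begin{proof}
For each $\xi'$, let $\eta(\xi')$ be the least element of $\{0,2,\dots,2m\}$ at distance at least $1$ from the imaginary parts of all the roots of $R(\cdot,\xi')$. It exists because each root excludes at most one value. The measurable sets $\Omega_\eta=\{\xi:\eta(\xi')=\eta\}$ partition $\R^d$, and $|R(\xi+i\eta e_1)|\ge1$ on $\Omega_\eta$. Given $g\in\mathcal W$, define
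$$\widehat{u_\eta}(\xi)={\bf 1}_{\Omega_\eta}(\xi)\,\frac{\F[e^{2\pi\eta y_1}\phi g](\xi)}{R(\xi+i\eta e_1)^{m+1}},\qquad u=\sum_\eta e^{-2\pi\eta y_1}u_\eta,\qquad v=\phi u.$$
By \eqref{cut}, $\|u_\eta\|\le C^d\|g\|$, and so $\|v\|\le C^d\|g\|$.

Let $\Pi_\eta$ be the Fourier multiplier with symbol ${\bf 1}_{\Omega_\eta}$. It acts only on $y_2,\dots,y_d$, so it commutes with multiplication by functions of $y_1$. Thus
$$R(D)^{m+1}u=\sum_\eta e^{-2\pi\eta y_1}\,\Pi_\eta\big[e^{2\pi\eta y_1}\phi g\big]=\sum_\eta\Pi_\eta[\phi g]=\phi g.$$
Set $Kg=R(D)^{m+1}v$. The first claim follows because $\phi=1$ on $B_{3\sqrt d}$. The second follows from $|R(\xi)|^{m+1}\le C^d\langle\xi\rangle^M$.

Every derivative of $R^{m+1}$ of order at most $m$ is divisible by $R$. Since $\widehat{Kg}=R^{m+1}\widehat v$, we obtain \eqref{div} with
$$\Theta=\sum_{|\alpha|\le m}q_\alpha\,\partial^\alpha\widehat v,$$
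where the polynomials $q_\alpha$ have degree at most $m^2$ and coefficients bounded by $C^d$. Thus $\Theta=\widehat w$, where $w=\sum_\alpha q_\alpha(D)[(-2\pi iy)^\alpha v]$ vanishes off $B_{5\sqrt d}$ and satisfies $\|w\|_\infty\le C^d\|v\|$. Consequently
$$\|(Kg)^\sharp\|=t^d\int_{\R^d}\langle t^2y\rangle^M|w(y)|\d y\le(Ct)^d\|g\|.\qedhere$$
\end{proof}

\subsection{Conclusion of parts (i) and (ii)} For $t$ small in terms of $m$, the map $g\mapsto(Kg)^\sharp$ has norm at most $1/2$ on $\mathcal W$. By \eqref{approx}, the equation
$$g-(Kg)^\sharp=\chi-\psi_0$$
then has a solution with $\|g\|\le2(C\sigma)^d$. Put $\psi=\psi_0+Kg$ and $\Psi=\psi-\psi^\sharp$. We find that
$$\Psi-\chi=Kg-g-\psi_0^\sharp.$$
By Lemma \ref{Lcorr} and \eqref{sharp0}, the right-hand side vanishes on $B_{3\sqrt d}$ if $t^2\le\sigma$, and it is bounded everywhere by
$$(C\sigma)^d+\big(Ct\,\sigma^{-M-m}\big)^d.$$
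Choose first $\sigma$ and then $t$ so that this is at most $1/2$ for all $d\ge1$. These choices depend only on $m$, apart from the condition $t\le t_0(P)$ in the inhomogeneous case. Let
$$W(x)=P(x)\big(1-\mathrm{Re}\,\Psi(x/t)\big).$$
The factor multiplying $P$ is non-negative, vanishes on $B_{t\sqrt d}$, and is at least $1/2$ off $B_{3t\sqrt d}$. By \eqref{transfer}, $\int Wf=\int Pf$ for all $f\in\mathcal A_s(P;d)$. Lemma \ref{Lcert} gives $\A_s(P;d)\ge t\sqrt d$.

\subsection{Harmonic polynomials} Bochner's relation \cite[Chapter III]{St} states that, if $P(x)h(|x|)\in L^2(\R^d)$, its transform is $(-i)^mP(\xi)\widetilde h(|\xi|)$. Here $\widetilde h$ is the transform of $h$ as a radial function on $\R^{d+2m}$. In particular, the orthogonal projection onto functions of this form commutes with $\F$.

The projection of $f\in\mathcal A_s(P;d)$ is a positive multiple of $P(x)h(|x|)$, where
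$$h(\rho)=\rho^{-2m}\int_{|\omega|=1}(Pf)(\rho\omega)\d\omega.$$
So $F(y)=h(|y|)$, for $y\in\R^{d+2m}$, satisfies $\widehat F=si^{\rr+m}F=s'F$. Polar coordinates show that $F\in L^1$, that $\int F\le0$ and that $r(F)\le r(Pf)$. Being an integrable eigenfunction, $F$ extends continuously to the origin. If $F$ were zero, then $Pf$ would vanish for $|x|>r(Pf)$, which is impossible. Hence $\A_{s'}(d+2m)\le\A_s(P;d)$. The reverse inequality is Theorem B (iv).

\section{Positive weights: proof of Theorem \ref{T2} and Corollary \ref{C3}}

By Theorem B, the constants are finite, and we may assume that $p:=-\gamma\in(0,d)$. Constants now depend on $P$ and $d$, but not on the small parameter $t$. We use three standard facts.

First, if $|V(x)|\le|x|^{-a}$ with $0<a<d$, then
\begin{equation}\label{conv}
|V*g(x)|\le C\langle x\rangle^{-a},
\end{equation}
uniformly for $g$ in a bounded subset of the Schwartz space. Second, if $P$ is smooth off the origin, then $\widehat P$ is a function with the same property, homogeneous of degree $p-d$ \cite[\S7.1]{Ho}. Third, if $f,\f\in L^1$, then mollifying and multiplying by wide Gaussians gives Schwartz functions $f_n$ with $f_n\to f$ and $\widehat{f_n}\to\f$ in $L^1\cap L^\infty$. They are non-negative if $f$ is. In particular, $\int P\f=\int\widehat Pf$ for smooth $P$.

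\subsection{Removing a ball} Let $\chi_1$ be an even Schwartz function with $0\le\chi_1\le1$ that equals $1$ near the origin, and put $\chi(x)=\chi_1(x/t)$. The integral equation in the next lemma is of the type used in the theory of Sonine spaces \cite{Bu}.

\begin{lemma}\label{Lball}
Let $U\in L^1+L^\infty$ be real and even. For small $t$ there is a bounded real function $v$ such that
$$\int Uf=\int(1-\chi)(U+v)f$$
for all $f\in L^1$ with $\f=sf$, and
$$\big|v(x)-s\,\widehat{\chi U}(x)\big|\le Ct^d\langle tx\rangle^{-d}\int\chi(y)\,|U(y)|\,\langle y\rangle^d\d y.$$
\end{lemma}

\begin{proof}
If $\|\chi\|_1\le1/2$, the equation $v=s\F[\chi(U+v)]$ has a real even solution with $\|v\|_\infty\le2\|\chi U\|_1$, by the contraction principle. The multiplication formula gives $\int\chi(U+v)f=\int vf$, which is the identity. Next,
$$v-s\,\widehat{\chi U}=s\,\widehat{\chi v}=\widehat\chi*[\chi(U+v)].$$
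The estimate follows from $|\widehat\chi(x-y)|\le Ct^d\langle tx\rangle^{-d}\langle y\rangle^d$.
\end{proof}

\subsection{Above the critical degree} Let $p<d/2$ and take $U=P$. We have $\widehat{\chi P}(x)=t^{d-p}(\widehat P*\widehat{\chi_1})(tx)$. By \eqref{conv} and Lemma \ref{Lball},
$$|v(x)|\le Ct^{d-p}\langle tx\rangle^{p-d}\le Ct^{d-2p}|x|^{-p}.$$
For small $t$ this is less than $P(x)$. Lemma \ref{Lcert}, with $W=(1-\chi)(P+v)$, proves (i).

\subsection{Positive definiteness is sufficient} Let $s=+1$. Put $Q=P$ in case (ii), and $Q=(P+\widehat P)/2$ in case (iii). Under the stated sufficient conditions, $Q$ is positive definite and comparable to $|x|^{-p}$. Also $\int Pf=\int Qf$ for $f\in\mathcal A_{+1}(P;d)$.

We first choose $\chi_1$ so that
\begin{equation}\label{goodcut}
U_1:=Q*\widehat{\chi_1}\ge c\,\langle x\rangle^{-p}.
\end{equation}
The Gaussian $G(x)=e^{-\pi|x|^2}$ has this property, but it is not constant near the origin. Take an even $\theta\in C_c^\infty$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$, and set
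$$\chi_1(x)=G(x)+(1-G(x))\,\theta(x/\delta)=G(x)+\delta^2\Phi_\delta(x/\delta).$$
The functions $\Phi_\delta(y)=\delta^{-2}(1-G(\delta y))\theta(y)$, $0<\delta<1$, form a bounded subset of the Schwartz space. By \eqref{conv},
$$|U_1(x)-Q*G(x)|=\delta^{2+p}\big|(Q*\widehat{\Phi_\delta})(\delta x)\big|\le C\delta^{2+p}\langle\delta x\rangle^{-p}\le C\delta^2\langle x\rangle^{-p}.$$
So \eqref{goodcut} holds for a small $\delta$, which we now fix.

Let $f\in\mathcal A_{+1}(P;d)$ satisfy $r(Pf)<\delta t$. Then $(1-\chi)f\ge0$, and its transform $f-f*\widehat\chi$ is integrable. Since $Q$ is positive definite, Schwartz approximation gives $\int Q\,(f-f*\widehat\chi)\ge0$. That is,
$$\int Pf\ge\int Uf,\qquad\text{where}\quad U(x)=Q*\widehat\chi(x)=t^pU_1(tx).$$
We apply Lemma \ref{Lball} to this $U$. All derivatives of $U_1$ are bounded, so the functions $\chi_1(y)U_1(t^2y)$ form a bounded subset of the Schwartz space. Hence $|\widehat{\chi U}(x)|\le Ct^{p+d}\langle tx\rangle^{-d}$, and $v$ obeys the same bound. By \eqref{goodcut}, $U+v>0$ for small $t$. Lemma \ref{Lcert}, with $W=(1-\chi)(U+v)$, gives $\A_{+1}(P;d)\ge\delta t$.

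\subsection{Positive definiteness is necessary} Let $s=+1$, and let $Q$ be defined as above. Suppose that $Q$ is not positive definite. In case (iii) we have $\widehat Q=Q$, so this means that $P+\widehat P$ takes a negative value.

By the Bochner--Schwartz theorem there is $u\in C_c^\infty$ with $\int Q\,\F[|\widehat u|^2]<0$. Let $g\ge0$ be the even part of $|\widehat u|^2$. Then $\widehat g$ is supported in some ball $B_\rho$, and $\int Q\widehat g<0$. The function
$$f(x)=g(tx)+t^{-d}\,\widehat g(x/t)$$
is non-zero and satisfies $\f=f$, $r(Pf)\le\rho t$ and
$$\int Pf=t^{p-d}\int Pg+t^{-p}\int P\widehat g.$$
If $p>d/2$, this is negative for all small $t$. If $p=d/2$, it equals $2t^{-p}\int Q\widehat g<0$. Letting $t\to0$ gives $\A_{+1}(P;d)=0$. Together with Theorem B (iii), this proves Theorem \ref{T2}.

\subsection{Norms} We quote two results from \cite[Chapter 4]{K}. For any norm on $\R^d$, the function $\|x\|^{-p}$ is positive definite if $0<p<d$ and $p\ge d-3$. For the $\ell_4$ norm, it is not positive definite if $0<p<d-3$.

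If $d\le6$, then $p\ge d/2$ implies $p\ge d-3$, so Theorem \ref{T2} gives the principle for every exponent. If $d\ge7$, the interval $d/2<p<d-3$ is non-empty, and Theorem \ref{T2} gives the three stated regimes. This proves Corollary \ref{C3}.

\section{Summation formulas: proof of Theorems \ref{T4} and \ref{T5}}

\subsection{Duality} Strong duality for the Cohn--Elkies problem is proved in \cite{CLS}, and the compactness argument below is close to those of \cite{CG,GOS}. We include proofs because we need a dual measure whose density is bounded above and below.

\begin{lemma}\label{Lweak}
Let $\nu$ be a dual measure of radius $r$.
\begin{itemize}
\item[(a)] For all $a\in\R^d$ and $L\ge1$ we have $\nu(B_1(a))\le C$ and $\nu(B_L(a))\ge|B_L|-CL^{d-1}$. The constant depends only on $d$ and on a lower bound for $r$.
\item[(b)] Let $g$ be real, even and continuous, with $g,\widehat g\in L^1$. If $g$ and $s\widehat g$ are non-negative off $B_r$, and $\widehat g(0)+sg(0)\le0$, then $g$ vanishes on the support of $\nu$.
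\item[(c)] We have $r\le\A_s(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a radial Schwartz function $k\ge0$, positive on $\overline{B_1}$, with $\int k=1$ and $\widehat k$ supported in $B_r$. Applying \eqref{dual} to translates of $k$ gives $\nu*k=1+sk$, and the upper bound follows. Integrating over $B=B_L(a)$, and using the upper bound and the decay of $k$, we get
$$|B_L|-1\le\int{\bf 1}_B*k\d\nu\le\nu(B)+CL^{d-1}.$$

(b) Let $\psi_\epsilon$ be an even smooth approximate identity, supported in $B_\epsilon$, with $\psi_\epsilon\ge0$ and $\widehat{\psi_\epsilon}\ge0$. The function $\varphi=(g*\psi_\epsilon)\widehat{\psi_\epsilon}$ is Schwartz, and $\widehat\varphi=(\widehat g\,\widehat{\psi_\epsilon})*\psi_\epsilon$. Both $\varphi$ and $s\widehat\varphi$ are non-negative off $B_{r+\epsilon}$. They converge locally uniformly to $g$ and $s\widehat g$. By \eqref{dual} and Fatou's lemma, $\int(g+s\widehat g\,)\d\nu\le0$, and the claim follows.

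(c) Suppose that $f\in\mathcal A_s(1;d)$ has $r(f)<r$. Then (b) applies to $g(x)=f(\delta x)$ for all $\delta$ near $1$. By (a), the radii occurring in the support of $\nu$ have bounded gaps. So $f$ has compact support, a contradiction.
\end{proof}

\begin{lemma}\label{Lstrong}
Let $0<r<\A_s(d)$ and $E=\{|x|\ge r\}$. There are $n\ge1$ and a dual measure $w\d x$ of radius $r$ with $1/n\le w\le n$ on $E$. There is also a dual measure of radius $\A_s(d)$.
\end{lemma}

\begin{proof}
Let $X$ be the space of real $f\in L^1$ with $\f=sf$, and write $f^\pm$ for positive and negative parts. We claim that, for some $n$,
\begin{equation}\label{HB}
\int_{\R^d}f\ge\int_E\Big(\frac1nf^+-nf^-\Big)\qquad\text{for all }f\in X.
\end{equation}
If not, choose a counterexample $f_n$ for each $n$, with $\|f_n\|_1=1$. Then
$$\int f_n\le\frac1n,\qquad\int_Ef_n^-\le\frac2n,\qquad\|f_n\|_\infty\le1.$$
Pass to a subsequence that converges weakly in $L^2$ to some $f$. We have $\f=sf$, $f\ge0$ a.e. on $E$, and $\int_{B_\rho}f\le0$ for all $\rho>r$. So $f$ is integrable, has a continuous representative, and satisfies $\int f\le0$. Since $r<\A_s(d)$, we must have $f=0$.

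It follows that $\int_{B_r}f_n\to0$, and hence $\int_E|f_n|\to0$. By weak convergence,
$$f_n(x)=s\int_{B_r}f_n(y)e^{-2\pi ix\cdot y}\d y+o(1)\to0$$
for each $x$. Dominated convergence now gives $\int_{B_r}|f_n|\to0$. This contradicts $\|f_n\|_1=1$ and proves \eqref{HB}.

Applied to $-f$, inequality \eqref{HB} says that $f\mapsto\int f$ is dominated on $X$ by the sublinear functional $\int_E(nf^+-\frac1nf^-)$. A Hahn--Banach extension to $L^1$ is given by a function $w$ that vanishes on $B_r$ and satisfies $1/n\le w\le n$ on $E$. Averaging over the orthogonal group makes $w$ radial. Taking $f=\varphi+s\widehat\varphi$ gives \eqref{dual} for radial $\varphi$, and hence for all $\varphi$.

Finally, let $r$ increase to $\A_s(d)$. By the uniform upper bound in Lemma \ref{Lweak} (a), a subsequence of these measures converges vaguely and against all Schwartz functions. The limit is a dual measure of radius $\A_s(d)$.
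\end{proof}

\subsection{The line} Let $\nu$ be a dual measure for $(s,d)=(+1,1)$. Its mass is infinite by Lemma \ref{Lweak} (a). To bound its atoms we test against Bochner--Fej\'er polynomials. For a finite set $F\subset\R$, write
$$T(x)=\frac1{\#F}\Big|\sum_{\alpha\in F}e^{2\pi i\alpha x}\Big|^2=\sum_\theta t_\theta\,e^{2\pi i\theta x},\qquad t_\theta=\frac{\#\big(F\cap(F+\theta)\big)}{\#F}.$$
The two functions
$$\varphi(x)=\epsilon\,T(x)\,e^{-\pi\epsilon^2x^2},\qquad\widehat\varphi(x)=\sum_\theta t_\theta\,e^{-\pi(x-\theta)^2/\epsilon^2}$$
are non-negative. Therefore \eqref{dual} gives
$$\sum_\theta t_\theta\,\nu(\{\theta\})\le\int\widehat\varphi\d\nu\le\varphi(0)+\widehat\varphi(0).$$
The right-hand side tends to $t_0=1$ as $\epsilon\to0$.

A finite set $\Lambda\subset\R$ generates a group isomorphic to $\mathbb Z^k$. If $F$ runs through growing cubes in this group, then $t_\theta\to1$ for each $\theta\in\Lambda$. Hence $\nu(\Lambda)\le1$, which proves Theorem \ref{T4} (i).

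Now let $\nu$ have radius $\A_{+1}(1)$, as in Lemma \ref{Lstrong}. By Lemma \ref{Lweak} (b), every extremizer $f$ vanishes on its support. By Lemma \ref{Lweak} (a), there is $L$ such that $\nu(I)>1$ for all intervals $I$ of length $L$. Countable sets have mass at most $1$, so the support of $\nu$ meets each such $I$ in an uncountable set. The roots of $f$ thus have accumulation points, and $f$ cannot be real-analytic. If $|f|e^{\delta|x|}$ were integrable, then $f=\f$ would be analytic in a strip. This proves Theorem \ref{T4} (ii).

\subsection{Higher dimensions} For $(s,d)=(-1,1)$, Poisson summation over $\mathbb Z$ has radius $1=\A_{-1}(1)$. By Lemma \ref{Lweak} (c), it remains to construct a summation formula of any radius $r<\A_s(d)$ when $d\ge2$. We discretize the density $w$ of Lemma \ref{Lstrong} and absorb the error in its positive lower bound. Let $Y$ be the space of real radial functions in $L^\infty(\R^d)$, and let $Y_0$ be the subspace of those vanishing on $B_r$.

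\smallskip
\emph{Step 1: moving mass out of the ball.} The operator ${\bf 1}_{B_r}\F{\bf 1}_{B_r}$ is compact on $L^2$. Its norm is less than $1$, because no non-zero function has compact support together with its transform. So, for each $g\in Y$, there is a unique $v\in L^2(B_r)$ with $v-s\widehat v=g$ on $B_r$. This $v$ is real and radial. The formula $Sg=g-v+s\widehat v$ defines a bounded operator $S:Y\to Y_0$ with
\begin{equation}\label{Sop}
(I+s\F)Sg=(I+s\F)g.
\end{equation}

\emph{Step 2: discretization.} Choose radii $r=\rho_0<\rho_1<\cdots$ tending to infinity. Let $E_j=\{\rho_j\le|x|<\rho_{j+1}\}$, and let $\sigma_j$ be the uniform probability measure on the sphere of radius $\rho_j$. For $u\in Y_0$ define
$$\nu_u=\sum_j\Big(\int_{E_j}u\Big)\sigma_j,\qquad Tu=\F[\nu_u-u].$$
We have $\widehat{\sigma_j}(\xi)=J(\rho_j|\xi|)$ for a normalized Bessel function $J$. Since $d\ge2$, it satisfies $|J(z)|+|J'(z)|\le C\langle z\rangle^{-1/2}$ for $z\ge0$. For $\rho,\rho'\ge r$ this gives
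$$|J(\rho z)-J(\rho'z)|\le C\min\{1,|\rho-\rho'|z\}\,\langle rz\rangle^{-1/2}\le C\big(|\rho-\rho'|/r\big)^{1/2}.$$
Summing over the shells, we find that $T$ maps $Y_0$ into $Y$, with
$$\|T\|\le Cr^{-1/2}\sum_j|E_j|\,(\rho_{j+1}-\rho_j)^{1/2}.$$
This is as small as we wish, provided each interval $[r+k,r+k+1]$ is subdivided finely enough.

\smallskip
\emph{Step 3: correction.} Since $\nu_u=u+\F Tu$, identity \eqref{Sop} gives
$$(I+s\F)\nu_u=(I+s\F)(u+sTu)=(I+s\F)(u+sSTu).$$
If $\|T\|$ is small enough, the equation $u+sSTu=w$ has a solution $u\in Y_0$ with $\|u-w\|_\infty\le1/(2n)$. Then $u\ge1/(2n)$ on $E$, so $\nu_u$ gives positive mass to each sphere. Moreover $(I+s\F)\nu_u=(I+s\F)w$, which is \eqref{dual}. Hence $\nu_u$ is a summation formula of radius $r$, and Theorem \ref{T5} is proved.

\end{document}
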